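\documentclass{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\db}{\overline{\partial}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE H\"older Estimates on Domains of Finite Type\smallskip}

{\LARGE and the Curvature of the Bergman Metric\footnote{\textbf{Mathematics Subject Classification (2020):} Primary: 32W05; Secondary: 32A25, 32F45, 32T25.}}

\vspace{0.4in}
\textbf{Abstract}
\end{center}

Finite type implies subelliptic estimates for the $\db$-Neumann problem. By a recent example of Du it does not imply H\"older estimates, or even bounded solvability of $\db u=f$. We prove that on an \emph{arbitrary} smoothly bounded pseudoconvex domain of finite type the discrepancy is controlled by the Bergman metric. If its curvature grows at most like $dist(z,bD)^{-\kappa}$, then in H\"older norms the canonical solution for $(0,1)$ forms and the Bergman projection fall short of their $L^2$ regularity by at most a constant times $\sqrt\kappa$. In particular, H\"older estimates of every order below the subelliptic one hold whenever the Bergman curvature is bounded. Under a similar condition on the eigenvalues of the metric we obtain, in all degrees, the a-priori H\"older estimate proposed by Range. No convexity, support function or special form of the Levi matrix is assumed. The coordinates that are needed are produced from the curvature bound, by enclosing pieces of the domain in polynomial polyhedra of bounded degree and applying a length-area argument on algebraic curves.

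\section{Introduction}

Throughout, $D\subset\subset\C^n$, $n\ge2$, is a pseudoconvex domain with $C^\infty$ boundary of finite type in the sense of D'Angelo [9], and $d(z)=dist(z,bD)$. By Catlin's theorem [4], for $1\le q\le n-1$ there is an $\eps_q\in(0,1/2]$ such that
\begin{equation}\label{sub}
\|f\|_{\eps_q}\le C\big(\|\db f\|+\|\db^*f\|\big)
\end{equation}
for all $(0,q)$ forms $f\in dom(\db)\cap dom(\db^*)$. We fix such numbers $\eps_q$. Here $\|\cdot\|$ and $\|\cdot\|_s$ are the norms of $L^2(D)$ and of the Sobolev space $H^s(D)$. We write $|\cdot|_0$ for the supremum norm and $|\cdot|_\alpha$ for the norm of the H\"older-Zygmund space $\Lambda_\alpha(D)$. The pointwise counterpart of (\ref{sub}) is
\begin{equation}\label{hol}
|f|_\alpha\le C\big(|\db f|_0+|\db^*f|_0\big).
\end{equation}
Closely related is the problem of solving $\db u=f$ with $|u|_\alpha\le C|f|_0$.

The strictly pseudoconvex case of (\ref{hol}) goes back to Lieb and Range [21]. Range [25] proved pointwise estimates, on any pseudoconvex domain, in all directions except one normal direction. He suggested that a condition such as finite type would supply the missing direction, and hence (\ref{hol}). H\"older estimates for $\db$ or $\db_b$ are known for finite type in $\C^2$ ([6], [15]), for diagonalizable Levi forms [16], for Levi forms with comparable eigenvalues [20], and for convex and lineally convex domains ([8], [10], [11], [27]). For the Bergman projection, Charpentier and Dupain [7] treat these classes together by means of extremal frames and adapted plurisubharmonic functions. Each of these results starts from an explicit description of the boundary. Finite type alone is not enough: Du [14] has shown that on
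\[
\{|z_1^4-z_2^5|^2+|z_2|^{16}+|z_3|^2<1\}
\]
some bounded $\db$-closed $(0,1)$ form has no bounded primitive. This raises the question of which quantity, defined on every domain of finite type, accounts for the difference between the $L^2$ theory and the pointwise theory.

We show that the curvature of the Bergman metric bounds this difference. Let $K(z)=K(z,z)$ be the Bergman kernel, and let $|\xi|_z^2=\sum(\log K)_{j\bar k}(z)\xi_j\overline{\xi_k}$. Denote by $Hol(z,\xi)$ the holomorphic sectional curvature of this metric, and by $e_1(z)\le\dots\le e_n(z)$ the eigenvalues of the matrix $((\log K)_{j\bar k})$. For $\kappa\ge0$ we consider two conditions on $D$:

\medskip
$(C_\kappa)$\quad $Hol(z,\xi)\ge-C\,d(z)^{-\kappa}$;

\smallskip
$(E_\kappa)$\quad the differentials of $\log e_1,\dots,\log e_n$ have Bergman norm at most $C\,d(z)^{-\kappa}$ almost everywhere.
\medskip

\noindent By the Cauchy estimates, every $D$ satisfies both for some $\kappa$. Let $N_q$ be the $\db$-Neumann operator for the Euclidean metric, and let $P$ be the Bergman projection.

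\medskip
\textbf{Main Theorem.} \emph{There is a constant $\Gamma$, depending only on $n$ and $\eps_1$, such that the following holds whenever $D$ satisfies $(C_\kappa)$.}

\emph{1) For every bounded $\db$-closed $(0,1)$ form $f$, the canonical solution $u=\db^*N_1f$ of $\db u=f$ satisfies}
\[
|u|_\alpha\le C_\alpha|f|_0\qquad\text{\emph{for} }0<\alpha<\eps_1-\Gamma\sqrt\kappa .
\]

\emph{2) $P$ is bounded from $\Lambda_s$ to $\Lambda_{s'}$ for $0<s'<s-\Gamma\sqrt\kappa$.}

\emph{3) Suppose that $(E_\kappa)$ holds as well. Let $1\le q\le n-1$ and $0<\alpha<\eps_q-\Gamma\sqrt\kappa$. Then the a-priori estimate (\ref{hol}) holds for all $(0,q)$ forms in $dom(\db)\cap dom(\db^*)$, and all bounded $(0,q)$ forms $f$ satisfy}
\[
|\db N_qf|_\alpha+|\db^*N_qf|_\alpha+|N_qf|_{2\alpha}\le C_\alpha|f|_0 .
\]

\medskip
Thus H\"older estimates for $\db$ on $(0,1)$ forms can fail at finite type only if the Bergman curvature blows up, along some sequence, like a negative power of $d$. At the other extreme one has the following consequence.

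\medskip
\textbf{Corollary.} \emph{If the holomorphic sectional curvature of the Bergman metric of $D$ is bounded, then 1) holds for all $0<\alpha<\eps_1$, and 2) holds for all $0<s'<s$.}
\medskip

This hypothesis is biholomorphically invariant. It holds on all uniformly squeezing domains [28]. Hence it holds whenever $D$ is biholomorphic to a bounded convex domain [19], with no regularity required of that domain or of the map. Both $(C_0)$ and $(E_0)$ hold on the special classes listed above (see Section 8). On those classes the known theorems often reach the endpoint exponent, which ours does not. We do not claim that the two conditions are necessary, and we do not know whether $(E_\kappa)$ can be omitted in 3). Bounded geometry of the Bergman metric was used earlier by Zimmer [29] to study compactness of $N_q$ in $L^2$.

The main step is in Section 4, where we show that translation along the inner normal contracts the Bergman metric by a power, in all directions. It combines polarization of the defining function, as in [9] and [13], with a length-area argument of the kind familiar from the work of Ahlfors and Gromov [17]. Section 5 localizes the resolvent of the $\db$-Neumann problem by weighted estimates of Agmon type (compare [2]). Section 7 uses commutators with holomorphic vector fields, an idea of Boas and Straube [3].

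\section{The Resolvent as an Orthogonal Projection}

We use the following facts from the $L^2$ theory (see [26]). The operator $N_q$ maps $H^s$ to $H^{s+2\eps_q}$, and $P$ preserves $H^s$, for all $s\ge0$. A subelliptic estimate in degree $1$ implies one of the same order in all higher degrees. If $\varphi\in C^\infty(\overline D)$ is plurisubharmonic and $W\in dom(\db)\cap dom(\db^*_\varphi)$, then in $L^2(e^{-\varphi})$
\begin{equation}\label{KMH}
\|\overline\nabla W\|_\varphi^2+{\sum_I}'\int_D\sum_{j,k}\varphi_{j\bar k}W_{jI}\overline{W_{kI}}\,e^{-\varphi}\le\|\db W\|^2_\varphi+\|\db^*_\varphi W\|^2_\varphi .
\end{equation}
Here $\overline\nabla W$ is the array of all $\overline z$-derivatives of the coefficients of $W$. We fix an integer $m>1/\eps_1$, and a defining function $r\in C^\infty(\C^n)$ with bounded derivatives which equals the signed distance near $bD$.

We consider forms of all degrees $(0,q)$ together, and let $J_q$ be the projection onto degree $q$. The operator $\DD=\db+\db^*$ is self-adjoint, $\DD^2=\square$, and $P$ is the projection onto $\ker\DD$. Let $G$ be the inverse of $\DD$ on $(\ker\DD)^\perp$, extended by $0$ on $\ker\DD$. For $\rho>0$ put $R=R_\rho=(1+\rho^2\square)^{-1}$. In the space of pairs of $L^2$ forms, consider the graph
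\[
\HH=\{(b,\rho\db b):b\in dom(\db)\},\qquad \HH^\perp=\{(-\rho\db^*c,c):c\in dom(\db^*)\}.
\]
The orthogonal projection onto $\HH$ is
\[
\Pi=\begin{pmatrix}1-\rho^2\db^*\db R&\rho\db^*R\\ \rho\db R&\rho^2\db\,\db^*R\end{pmatrix}.
\]
Since $R=\Pi_{11}-\Pi_{22}$ and $\rho\DD R=\Pi_{12}+\Pi_{21}$, estimates for $\Pi$ carry over to these operators. In positive degree $R=\rho^{-2}N_q(1-R)$, and on smooth functions $R=1-\rho^2\db^*R\db$. Hence $R$ and $\Pi$ preserve $C^\infty(\overline D)$.

\begin{lemma}\label{Sob}
Let $k\in\mathbb N$, $z_0\in\C^n$ and $w(z)=1+|z-z_0|/\rho$. If $\rho$ is small enough, depending on $k$, then
\[
\|\Pi u\|_k\le C_k(\|u\|_k+\rho^{-k}\|u\|),\qquad\|w^k\Pi u\|\le C_k\|w^ku\| .
\]
\end{lemma}

\emph{Proof.} Let $u=(u_1,u_2)$ be smooth. Write $u=(b,\rho\db b)+(-\rho\db^*c,c)$ and $F=(b,c)$, so that $\Pi u=(b,u_2-c)$. If a differential operator $T$ preserves the boundary condition of $\db^*$, the orthogonality of $\HH$ and $\HH^\perp$ gives
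\[
\|TF\|\le\|Tu\|+\rho\|[\db,T]b\|+\rho\|[\vartheta,T]c\|,
\]
where $\vartheta$ is the formal adjoint of $\db$. The second estimate follows on taking $T=(C^2+|z-z_0|^2/\rho^2)^{k/2}$ with $C$ large.

Now let $T$ run through the tangential derivatives of order $k$, acting on coefficients in boundary frames. The remaining derivatives are recovered from the elliptic equations
\[
(\db+\vartheta)b=\rho^{-1}(u_2-c)+\vartheta u_1,\qquad(\db+\vartheta)c=\rho^{-1}(b-u_1)+\db u_2 .
\]
The result is
\[
\|F\|_k\le C\big(\|u\|_k+\rho\|F\|_k+\rho^{-1}\|F\|_{k-1}+\rho^{-1}\|u\|_{k-1}\big).
\]
Absorb $\rho\|F\|_k$, interpolate the terms of order $k-1$, and use $\|F\|\le\|u\|$. $\blacksquare$

\begin{lemma}\label{Hor}
Let $\varphi,\omega\in C^\infty(\overline D)$ be real, with $\varphi$ plurisubharmonic and
$|\sum\omega_{z_j}\xi_j|^2\le\Theta(z)\sum\varphi_{j\bar k}\xi_j\overline{\xi_k}$ for a bounded function $\Theta\ge0$.
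For every $h\in\HH$ there is a $y$ with $\omega h-y\in\HH$ and $\|y\|_\varphi^2\le\int_D\Theta|h|^2e^{-\varphi}$.
\end{lemma}

\emph{Proof.} Norms and adjoints in this proof refer to $L^2(e^{-\varphi})$. Let $h=(b,a)$, and let $y=(-\rho\db^*c,c)$ be the component of $\omega h$ orthogonal to $\HH$. Put $W_1=(1+\rho^2\db^*\db)^{-1}c$ and $W_2=\rho\db W_1$. Then $c=W_1+\rho\db^*W_2$ and $\db^*c=\db^*W_1$. Expanding $\|y\|^2$ gives
\[
\|y\|^2\ge\rho^2\sum_{i=1}^2\big(\|\db W_i\|^2+\|\db^*W_i\|^2\big).
\]
On the other hand, since $a=\rho\db b$,
\[
\|y\|^2=(\omega h,y)=-\rho(\db\omega\wedge b,W_1)+\rho(\db\omega\wedge a,W_2).
\]
By the Cauchy-Schwarz inequality and (\ref{KMH}), this is at most $\|\Theta^{1/2}h\|\,\|y\|$. $\blacksquare$

\section{Charts for the Bergman Metric}

From now on $(C_\kappa)$ is assumed. The letters $c_0,c_1,\theta_0,\gamma$ denote positive numbers that depend \emph{only on $n$ and $m$}. The first two are determined in Proposition \ref{small}, $\theta_0$ is sufficiently small, and $\gamma$ may increase from line to line. We suppose that $\theta$ is fixed with
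\begin{equation}\label{theta}
0<\theta\le\theta_0,\qquad(2n+1)\kappa<c_0\theta^2 .
\end{equation}
Let $z_0\in D$, and let $\nu$ be the inner unit normal at the nearest boundary point. Put
\[
\delta=d(z_0),\quad B=\delta^{-\theta},\quad A=\delta^{-c_0\theta^2},\quad\ell=B\delta,\quad t=B^{m+4}\delta .
\]
We take $\theta_0$ so small that $t\le\delta^{3/4}$ and $A^{10}\le B^{c_1}$. All assertions are for sufficiently small $\delta$. The constants in $\lesssim$ and $O(\cdot)$ may depend on $D$, on $\theta$ and on orders of differentiation, but not on $z_0$ or $\rho$. The unit ball of $\C^n$ is $\BB$.

We need two lower bounds. The first is due to Ohsawa and Takegoshi [24]. The second follows from (\ref{sub}) by a theorem of McNeal ([22], see also [18]):
\begin{equation}\label{lower}
K(z)\gtrsim d(z)^{-2},\qquad|\xi|_z\ge c_\eps\,d(z)^{-\eps}|\xi|\quad\text{for each }0<\eps<\eps_1 .
\end{equation}
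An orthonormal basis of the Bergman space defines a holomorphic isometric immersion $\iota$ of $D$ into a projective Hilbert space $\mathbb P$ with its Fubini-Study metric. Lines in $\mathbb P$ have area $\pi$, and the distance from $\iota(z)$ to $\iota(w)$ has cosine $|K(w,z)|/\sqrt{K(z)K(w)}$.

\begin{lemma}\label{chart}
If $z\in D$ and $d(z)\ge\delta/2$, there is an injective holomorphic map $\Phi_z:\BB\to D$ with $\Phi_z(0)=z$ and
\[
\tfrac12|\xi|\le A\,|\Phi_z'(\zeta)\xi|_{\Phi_z(\zeta)}\le2|\xi| .
\]
Its image contains the Bergman ball of radius $1/(2A)$ about $z$, and $d\gtrsim\delta^{2n+1}$ on the image.
\end{lemma}

\emph{Proof.} The function $K(\cdot,z)$ is the Bergman projection of a radial bump of radius $d(z)/2$. Hence $|K(w,z)|\lesssim\|K(\cdot,z)\|_{n+1}\lesssim\delta^{-2n-1}$. If the Bergman distance from $z$ to $w$ is at most $1/2$, it follows that $\sqrt{K(w)}\lesssim\delta^{-2n-1}$, so $d(w)\gtrsim\delta^{2n+1}$ by (\ref{lower}). This ball is therefore relatively compact in $D$, and $Hol\ge-o(A)$ on it by (\ref{theta}).

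By the Gauss equation, $Hol$ equals a constant minus $2|I\!I(\xi,\xi)|^2$ on unit vectors, where $I\!I$ is the second fundamental form of $\iota$. So $|I\!I|=o(A)$ on the ball. Compose $\iota$ with the standard affine chart centered at $\iota(z)$, and then with the orthogonal projection onto the tangent space of $\iota(D)$ at that point. This gives a holomorphic map $F$ into $\C^n$ with $F(z)=0$. Its differential at $z$ is an isometry, and its covariant Hessian is $o(A)$ on the ball. Within distance $3/A$ of $z$, therefore, $dF$ differs from an isometry by $o(1)$. Lifting rays, we obtain a holomorphic right inverse of $F$ on $A^{-1}\BB$. Rescaled to $\BB$, this is $\Phi_z$. A curve from $z$ that leaves the image has length at least $1/(2A)$. $\blacksquare$

\medskip
We shall use the following consequence of Taylor's formula several times.

\medskip
(T) \emph{If all derivatives of $F$ are $O(1)$ on a fixed ball about $0$, then on bounded sets $F(\cdot/A)$ differs by $O(\delta)$, in every $C^j$ norm, from its Taylor polynomial of some degree that is independent of $\delta$.}

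\begin{lemma}\label{Har}
If $d(z)\ge\delta/2$, then $r(\Phi_z(\cdot/A))$ and all its derivatives are $O(d(z))$ on $2\BB$.
\end{lemma}

\emph{Proof.} By [12] there is a negative plurisubharmonic function on $D$ comparable to $-|r|^\eta$, for some $\eta\in(0,1)$. The sub-mean value inequality gives $\int_\BB|r(\Phi_z(\zeta/A))|^\eta\lesssim d(z)^\eta$. Apply (T), and recall that on polynomials of bounded degree the $L^\eta$ quasi-norm controls the coefficients. $\blacksquare$

\section{Polynomial Polyhedra}

\begin{proposition}\label{small}
Let $Q:\C^n\to\C^N$ be a proper polynomial map of degree at most $m$ without zeros. Suppose that $\{|Q|\le B\}\subset\{z\in D:d(z)\ge\delta\}$. Then every connected component of $\{|Q|\le1\}$ has Bergman diameter at most $B^{-c_1}$.
\end{proposition}

\emph{Proof.} In this proof $c$ and $C$ depend only on $n$ and $m$. The set $\{|Q|\le1\}$ is defined by one real polynomial of degree at most $2m$. Two points of one component are therefore joined, within the set, by a path that lies in a real algebraic curve of degree at most $C$ (see the construction of roadmaps in [1]). Complexify that curve and project by $(x,y)\mapsto x+iy$. We find that the path lies in a complex algebraic curve $X\subset\C^n$, possibly reducible, of degree at most $C$.

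We work on the normalization of $X$. There $u=\log|Q|$ is a real analytic subharmonic exhaustion with finitely many critical values, and the measure $\Delta u$ has total mass at most $2\pi m\deg X\le C$. Put $S=\log B$. For $s\le S$ let $a(s)$ be the Bergman area of $\{u\le s\}$, and let $L(s)$ be the Bergman length of $\{u=s\}$. For almost every $s$, the semialgebraic set $\{u=s\}$ consists of at most $C$ smooth closed curves. The flux of $u$ through them is at most $C$. So the coarea formula and the Cauchy-Schwarz inequality give
\begin{equation}\label{la}
L(s)^2\le Ca'(s).
\end{equation}

\emph{Step 1: the area is bounded.} The function $(S-u)_+=\max(u,S)-u$ has compact support, and its Laplacian has total variation at most $C$. On its support $|\log K|\le C\log(1/\delta)$. Hence
\[
\frac S2\,a(S/2)\le C\int(S-u)_+\,\Delta\log K=C\int\log K\;\Delta(S-u)_+\le C\log(1/\delta),
\]
that is, $a(S/2)\le C/\theta$.

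\emph{Step 2: some level set is very short.} Let $b(s)$ be the distance from $a(s)$ to $\pi\mathbb Z$. If $L(s)\le1/2$, the images in $\mathbb P$ of the boundary curves bound cones of total area at most $CL(s)^2$. The integral of the Fubini-Study form over a closed surface lies in $\pi\mathbb Z$. Therefore
\begin{equation}\label{iso}
b(s)\le CL(s)^2\le Ca'(s).
\end{equation}
This also holds if $L(s)>1/2$, because $b\le\pi/2$.

By Step 1, there is an interval $I\subset[S/4,S/2]$ of length at least $c\theta S=c\theta^2\log(1/\delta)$ on which $a$ stays between two consecutive multiples of $\pi/2$. On $I$ the function $b$ is monotone, and $|b'|=a'\ge cb$. So $b\le Ce^{-c|I|}$ on a unit interval at one end of $I$, and the integral of $a'$ over that unit interval obeys the same bound. By (\ref{la}) there is a regular value $s_0\ge S/4$ with
\[
L(s_0)\le\delta^{2c_0\theta^2}=A^{-2}.
\]
This is the definition of $c_0$. The curvature condition has not been used so far.

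\emph{Step 3: the area is small.} By Lemma \ref{chart}, each curve of $\{u=s_0\}$ lies in a chart. So these curves bound cones \emph{in $D$} of total area at most $CL(s_0)^2$. The Bergman K\"ahler form is exact on $D$, whence $a(s_0)\le CL(s_0)^2<\pi/2$. Thus $b=a$ for $s\le s_0$, and integration of (\ref{iso}) gives $a(1)\le Ce^{-cS}$. Using (\ref{la}) again, we find $c_1>0$ and a regular value $s_1\in(0,1)$ such that
\[
a(s_1)\le\sigma^2,\qquad L(s_1)\le\sigma,\qquad\text{where }\sigma=B^{-2c_1}=o(A^{-1}).
\]

Suppose a point of $X\cap\{|Q|\le1\}$ had Bergman distance greater than $C\sigma$ from $\{u=s_1\}$, with $C$ large. Lelong's lower bound for the area of an analytic curve, applied in the chart at that point, would give $a(s_1)>\sigma^2$. Hence $X\cap\{|Q|\le1\}$ is covered by at most $C$ Bergman balls of radius $C\sigma$. The path is connected, so its diameter is at most $C\sigma\le B^{-c_1}$. $\blacksquare$

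\medskip
Note that $r(w+s\nu)=r(w)-(1+o(1))s$ whenever $|w-z_0|$ and $s$ are $o(1)$.

\begin{proposition}\label{contr}
Let $z\in D$, $|z-z_0|\lesssim t^{1/m}$ and $\delta/2\le d(z)\le B^3\delta$. Then
\[
|\xi|_{z+t\nu}\lesssim A^2B^{-c_1}|\xi|_z\qquad\text{for all }\xi\in\C^n .
\]
\end{proposition}

\emph{Proof.} Put $t_0=B^3\delta$ and $\psi=\Phi_z(\cdot/A)$. By Lemma \ref{Har} and (\ref{lower}), $|r\circ\psi|\lesssim t_0$ and $|\psi-z|\lesssim t_0^{1/m}$ on $\overline\BB$. Let $T(w,\overline w)$ be the Taylor polynomial of $r$ at $z$ of degree $m-1$. Then
\[
T\big(\psi(\zeta),\overline{\psi(\zeta')}\big)=O(t_0)
\]
for $\zeta=\zeta'\in\overline\BB$. By (T), the left side is, up to $O(\delta)$, a polynomial of bounded degree in $(\zeta,\overline{\zeta'})$. The coefficients of such a polynomial are controlled by its values on the diagonal. So the estimate holds for all $\zeta,\zeta'\in\overline\BB$.

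Choose Fekete points $w_i\in\psi(\overline\BB)$ for the holomorphic polynomials of degree less than $m$, that is, points maximizing the modulus of the Vandermonde determinant. The corresponding Lagrange polynomials satisfy $\sum p_i=1$, and $|p_i|\le1$ on $\psi(\overline\BB)$. Moreover
\[
T(w,\overline w)=\sum_{i,j}T(w_i,\overline{w_j})\,p_i(w)\overline{p_j(w)} .
\]
Let $Q(w)=c\,\big((p_i(w))_i,\;t_0^{-1/m}(w-z)\big)$, with the constant $c$ chosen so that $|Q|\le1$ on $\psi(\BB)$. Then $|r|\lesssim t_0(|Q|^2+|Q|^m)$ on $\C^n$. On $\{|Q|\le B\}$ we thus have $|r|\lesssim t/B$ and $|w-z|\lesssim t^{1/m}$. The translate of this set by $t\nu$ therefore lies in $D\cap\{d\ge t/2\}$.

By Proposition \ref{small}, the connected set $\psi(\BB)+t\nu$ has Bergman diameter at most $B^{-c_1}$. So $\Phi_{z+t\nu}^{-1}(\psi+t\nu)$ is defined on $\BB$ and is bounded there by $2AB^{-c_1}$. The Cauchy estimate for its derivative at $0$ is the assertion. $\blacksquare$

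\medskip
We now take the chart at depth about $t$ and move it back, so that it reaches across the boundary. With $z_1=z_0+(\delta+t)\nu$, define
\[
\Psi(\zeta)=\Phi_{z_1}(\zeta/A)-(\delta+t)\nu,\qquad x=\Psi^{-1},\qquad U_\beta=\Psi(\beta\BB),\qquad V=|\det\Psi'(0)|^2 .
\]
Thus $x$ is a holomorphic coordinate system on $U_1$, centered at $z_0$.

\begin{proposition}\label{adapt}
These coordinates have the following properties.
\begin{enumerate}
\item[a)] On $\BB$, the function $r\circ\Psi$ and all its derivatives are $O(t)$, and $|\Psi'|\lesssim t^\eps$ for each $\eps<\eps_1$.
\item[b)] $|\nabla^jx|\lesssim(B\ell)^{-j}$ on $U_1\cap\overline D$ for $j\ge1$.
\item[c)] $|\det\Psi'|^2\approx V\gtrsim\delta^{2n}$ on $\BB$.
\item[d)] There is a smooth plurisubharmonic function $\lambda=O(1)$ on $U_1\cap\overline D$ with $i\partial\db\lambda\ge B^{c_1}\,i\partial\db|x|^2$ wherever $d\le2B\ell$.
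\end{enumerate}
\end{proposition}

\emph{Proof.} Part a) follows from Lemma \ref{Har}, (T) and (\ref{lower}).

For $w\in U_1\cap\overline D$ put $w'=w+(\delta+t)\nu$, so that $d(w')\ge t/2$. Apply Proposition \ref{small} to $Q=\frac12\big(1,(\cdot-w')/(B\ell)\big)$. It shows that the Euclidean ball of radius $B\ell$ about $w'$ has Bergman diameter at most $B^{-c_1}$. So $x$ is holomorphic on the ball of that radius about $w$, with oscillation $O(A^2B^{-c_1})$. This gives b), and hence $V\gtrsim\delta^{2n}$.

By (\ref{lower}), $\log(C/|\det\Phi_{z_1}'|)$ is a positive harmonic function on $\BB$ for a suitable $C$. Its value at $0$ is $O(\log(1/\delta))$. By Harnack's inequality its oscillation on $A^{-1}\BB$ is $o(1)$, which proves c).

Finally, Proposition \ref{contr} gives, for $d(w)\le2B\ell$,
\[
|dx(\xi)|\lesssim A^2|\xi|_{w'}\lesssim A^4B^{-c_1}|\xi|_{w+\delta\nu}.
\]
So d) holds with $\lambda(w)=\log K(w+\delta\nu)/\log(1/\delta)$. $\blacksquare$

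\section{Concentrated Forms}

From now on $\ell\le\rho\le\rho_1:=\delta^{1/(2m)}$. Let $\phi_0$ be a standard radial mollifier with center $z_0$ and radius $\delta/4$. By a \emph{test form} $\phi$ we mean $\delta^M$ times a derivative of order $M$ of $\phi_0$, multiplied by some $d\overline z^{I}$. Forms on $D$ are extended by zero when Fourier multipliers are applied, and we put
\[
\|g\|_{-N,\ell}=\|(\ell^{-2}-\Delta)^{-N/2}g\|_{L^2(\C^n)} .
\]
By the Sobolev extension theorem, this norm is equivalent, uniformly in $\ell$, to the dual of the norm $\|u\|_N+\ell^{-N}\|u\|$.

We shall deal with families of forms in $C^\infty(\overline D)$ that depend on $z_0$, $\rho$, $M$ and possibly other parameters. \emph{An estimate containing the letter $N$ is asserted for every positive integer $N$, provided that $M$ is large enough in terms of $N$.} Its constant may depend on $N$ and $M$.

\begin{definition}
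A family $g$ is concentrated if there is an $a$, independent of $N$ and $M$, such that
\begin{enumerate}
\item[i)] $\|g\|+\delta^N\|g\|_N\lesssim\delta^{-a}$;
\item[ii)] $\|g\|_{-N,\ell}\lesssim\delta^{N-a}$;
\item[iii)] $\|g\|_{L^2(D\setminus U_{1/N})}\lesssim\delta^N$.
\end{enumerate}
\end{definition}

Test forms are concentrated, by Proposition \ref{adapt} b).

\begin{theorem}\label{conc}
The operator $\Pi$ preserves concentrated families. Hence so do $R$, $\rho\db R$ and $\rho\DD R$.
\end{theorem}

\emph{Proof.} Let $g$ be concentrated and $f=\Pi g$. Properties i) and ii) for $f$ follow from Lemma \ref{Sob} and duality, since $\rho\ge\ell$.

To prove iii), fix a small $\beta>0$. Choose fixed smooth functions $\chi,\chi'$ of $x$ with values in $[0,1]$, such that $\chi=1$ on $U_\beta$, $supp\,\chi\subset U_{2\beta}$, $\chi'=1$ on $U_{3\beta}$ and $supp\,\chi'\subset U_{4\beta}$. Put $u=(1-\chi')f$, $h=\Pi u$ and $v=u-h$. Then
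\[
\|f\|^2_{L^2(D\setminus U_{4\beta})}\le(u,f)=(h,g).
\]
In view of iii) for $g$, it suffices to prove that $\|h\|_{L^2(D\cap U_\beta)}\lesssim\delta^N$.

By Proposition \ref{adapt} b), $u$ satisfies ii), and therefore so does $h$. On $D\cap U_{3\beta}$ we have $u=0$. So $v=-h$ there, and the equations in the proof of Lemma \ref{Sob} give $\Delta h=4\rho^{-2}h$. For such a solution, convolution with a nonnegative radial mollifier of radius $\ell/2$ amounts to multiplication by a constant $\ge1$. The balls of that radius about points of $U_{2\beta}\cap\{d\ge\ell\}$ lie in $D\cap U_{3\beta}$. Consequently
\begin{equation}\label{deep}
\|h\|_{L^2(D\cap U_{2\beta}\cap\{d\ge\ell\})}\lesssim\ell^{-N}\|h\|_{-N,\ell}\lesssim B^{-N}\delta^{-a}.
\end{equation}

It remains to treat the strip $d\le\ell$. Fix a large $k$ and put $\mu=k\log B$. Near $bD$, pseudoconvexity gives
\[
\sum r_{j\bar l}\,\xi_j\overline{\xi_l}\ge-Cd\,|\xi|^2-C|\xi||\partial r(\xi)| .
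\]
So the complex Hessian of $-\log(d+\ell)$ is bounded below, uniformly in $\ell$. On $U_1\cap\overline D$ define
\[
\psi=\mu\chi-k\log(1+d/\ell)+\lambda+C_1|z|^2-C_2 .
\]
If $C_1$ is large, then by Proposition \ref{adapt} d), and since $\mu=o(B^{c_1})$, we have $i\partial\db\psi\ge\frac12B^{c_1}i\partial\db|x|^2$ for $d\le2B\ell$. If $C_2$ is large, then $\psi\le-2$ wherever $\chi=0$ or $d\ge B\ell$.

Let $\mathrm{p}$ be a smooth convex function with $\mathrm{p}(s)=0$ for $s\le-1$ and $\mathrm{p}(s)=s$ for $s\ge1$. Extend $\mathrm{p}(\psi)$ by zero, and set $\varphi=\mathrm{p}(\psi)+|z|^2$. This function is smooth and plurisubharmonic on $\overline D$, and $0\le\varphi\le\mu\chi+O(1)$. There is a constant $C_3$ such that
\[
\varphi=\mu\chi+O(1),\quad i\partial\db\varphi\ge\tfrac12B^{c_1}i\partial\db|x|^2\qquad\text{where }d\le\ell\text{ and }\mu\chi\ge C_3 .
\]
Let $\omega=F(\mu\chi)$, where $F\ge0$ is smooth, $F(s)=0$ for $s\le C_3$, and $F(s)=e^s$ for $s\ge C_3+1$. Put $I=\int_De^{\mu\chi}|v|^2$.

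In Lemma \ref{Hor} we may take $\Theta$ supported in $U_{2\beta}$, with $\Theta\lesssim\mu^2B^{-c_1}e^{\mu\chi+\varphi}$ in the strip, and with $\Theta$ bounded by a power of $1/\delta$ elsewhere. Together with (\ref{deep}), this gives a $y$ with $\omega h-y\in\HH$ and $\|y\|_\varphi^2\le o(1)I+1$. As $v\perp\HH$, and $v=-h$ on the support of $\omega$,
\[
I\lesssim\|v\|^2-(\omega h,v)=\|v\|^2-(y,v)\lesssim\|u\|^2+\|y\|_\varphi\,I^{1/2}.
\]
Hence $I\lesssim\|u\|^2+1$, so that $\|h\|^2_{L^2(D\cap U_\beta)}\lesssim B^{-k}(\|u\|^2+1)$. Since $k$ is arbitrary, the proof is complete. $\blacksquare$

\begin{lemma}\label{gain}
Let $g$ be concentrated. For $1\le q\le n-1$,
\begin{equation}\label{g1}
\|R^2J_qg\|\lesssim\min(1,\ell^{\eps_q}/\rho)^4\|g\|+\delta^N .
\end{equation}
If $k$ is large enough in terms of $N$, then
\begin{equation}\label{g2}
\|(R_{\rho_1}^k-P)g\|\lesssim\delta^N .
\end{equation}
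\end{lemma}

\emph{Proof.} By the spectral theorem and the regularity of $N_q$,
\[
\|R^kJ_qg\|\le\rho^{-2k}\|N_q^kJ_qg\|\lesssim\rho^{-2k}\|(1-\Delta)^{-k\eps_q}g\|_{L^2(\C^n)} .
\]
By ii), the frequencies below $1/\ell$ contribute $O(\delta^N)$. The others contribute $O((\ell^{\eps_q}/\rho)^{2k}\|g\|)$. This proves (\ref{g1}). With $1/m$ in place of $\eps_q$ it also proves (\ref{g2}) in all positive degrees, because $\ell^{1/m}/\rho_1\le\delta^{1/(4m)}$. In degree $0$, use
\[
\|(R^k-P)g\|\lesssim\|\db R^kg\|=\rho^{-1}\|R^{k-1}(\rho\db Rg)\|
\]
and the result in degree $1$. $\blacksquare$

\medskip
For $j=1,2$ and any $k\ge1$, the spectral theorem gives
\begin{equation}\label{res}
G^j=\DD^{2-j}\Big(\ell^2\sum_{i=1}^kR_\ell^i+2k\int_\ell^{\rho_1}\rho\,R_\rho^{k+1}\,d\rho\Big)+G^j(R_{\rho_1}^k-P).
\end{equation}
For $j=2$ this is to be applied in positive degree only, where $G^2=N_q$. By (\ref{g2}), the last term maps a given concentrated family to $O(\delta^N)$ in $L^2$ if $k$ is large.

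\section{The Canonical Solution and the Bergman Projection}

\begin{proposition}\label{can}
Let $\phi$ be a test form of degree $0$. Then $\|P\phi\|_{L^1}\lesssim B^\gamma$. If $f$ is a bounded $\db$-closed $(0,1)$ form and $u=\db^*N_1f$, then $|(u,\phi)|\lesssim B^\gamma\delta^{\eps_1}|f|_0$.
\end{proposition}

\emph{Proof.} Let $z\in supp\,\phi_0$. By Proposition \ref{adapt} a), there is a constant $c>0$ such that the set $O_z=\{|x-x(z)|<c\,\delta/t\}$ lies in $D\cap\{d\ge d(z)/2\}$. The Bochner-Martinelli formula in the coordinates $x$, together with parts a) and c) of that proposition, gives for smooth functions $v$
\begin{equation}\label{BM}
|v(z)|\lesssim B^\gamma V^{-1/2}\|v\|_{L^2(O_z)}+B^\gamma\delta^{\eps_1}\sup_{O_z}|\db v| .
\end{equation}
Hence $\|P\phi\|^2=(P\phi,\phi)\lesssim B^\gamma V^{-1/2}\|P\phi\|$. By (\ref{g2}) and Theorem \ref{conc}, the $L^2$ norm of $P\phi$ outside $U_1$ is $O(\delta^N)$. Since $U_1$ has volume $O(V)$, the first assertion follows.

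Now let $g$ be a concentrated family of functions. By (\ref{res}) and Theorem \ref{conc}, the $L^2$ norm of $Gg$ outside $U_1$ is $O(\delta^N)$. Apply (\ref{g1}) to the $(0,1)$ form $\rho\DD Rg$ and integrate in $\rho$. This gives $\|Gg\|\lesssim\ell^{\eps_1}\|g\|+\delta^N$. Therefore
\begin{equation}\label{ug}
|(u,g)|=|(f,Gg)|\lesssim\big(\ell^{\eps_1}V^{1/2}\|g\|+\delta^N\big)|f|_0 .
\end{equation}

For $z\in O_{z_0}$ let $\phi^z$ be the translate of $\phi$ with center $z$, and put $v(z)=(u,\phi^z)$. Since $\db u=f$, we have $|\db v|\lesssim|f|_0$. If $\eta$ ranges over the unit ball of $L^2(O_{z_0})$, the functions $g=\int\eta(z)\phi^z\,dV(z)$ form a concentrated family with $\|g\|\lesssim1$. By (\ref{ug}), $\|v\|_{L^2(O_{z_0})}\lesssim\ell^{\eps_1}V^{1/2}|f|_0$. Insert both bounds in (\ref{BM}) at $z=z_0$. $\blacksquare$

\section{Commutators with Holomorphic Vector Fields}

In this section $(E_\kappa)$ is assumed as well. Let $\tau_1\ge\dots\ge\tau_n$ be the singular values of $\Psi'(0)$. By Proposition \ref{adapt}, $\delta\lesssim\tau_j\lesssim1$.

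\begin{lemma}\label{tri}
After a unitary change of $z-z_0$, and a holomorphic change of $x$ near $0$ which is uniformly bounded together with its inverse, one has
\[
(z-z_0)_j=\tau_jx_j+h_j(x_1,\dots,x_{j-1}),\qquad|\partial\Psi/\partial x_j|\lesssim\tau_j,\qquad|\nabla x_j|\lesssim\tau_j^{-1}.
\]
\end{lemma}

\emph{Proof.} The singular values of $\Psi'(\zeta)$ are comparable to the numbers $A^{-2}e_j^{-1/2}$ at $\Phi_{z_1}(\zeta/A)$. By $(E_\kappa)$, (\ref{theta}) and Lemma \ref{chart}, these are comparable to $\tau_j$ throughout $\BB$. So the $k\times k$ minors of $\Psi'$ are $O(\tau_1\cdots\tau_k)$.

Normalize so that $\Psi(0)=0$ and $\Psi'(0)=diag(\tau_j)$. Suppose that the first $k-1$ components already have the required form. For $i,l\ge k$, the minor with rows $1,\dots,k-1,i$ and columns $1,\dots,k-1,l$ equals $\tau_1\cdots\tau_{k-1}\,\partial\Psi_i/\partial x_l$. Hence $\partial\Psi_i/\partial x_l=O(\tau_k)$. The function
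\[
\tau_k^{-1}\big(\Psi_k(x)-\Psi_k(x_1,\dots,x_{k-1},0)\big)
\]
is therefore bounded, and its differential at $0$ is $dx_k$. On a smaller ball we take it as the new $x_k$. After $n$ steps, the same minors give the bound for $\partial\Psi/\partial x_j$. Cramer's rule gives the bound for $\nabla x_j$. $\blacksquare$

\medskip
We use these coordinates from now on. We dilate them by a constant factor so that they are defined on $\BB$, and adjust the $\tau_j$ accordingly. This affects neither Proposition \ref{adapt} a)--c) nor the class of concentrated families. Put
\[
V_\rho=\prod_{j=1}^n\min(\tau_j,\rho)^2 .
\]
By Lemma \ref{tri} and Fubini's theorem,
\begin{equation}\label{vol}
vol\big(U_1\cap\{|z-z_0|\le B\rho\}\big)\lesssim B^{2n}V_\rho .
\end{equation}

\begin{theorem}\label{diag}
Every test form satisfies $\|R^{n+1}\phi\|\lesssim B^\gamma V_\rho^{-1/2}$.
\end{theorem}

\emph{Proof.} We call an operator $T$ \emph{moderate} if it preserves concentrated families and satisfies $\|Tg\|\lesssim B^\gamma\|g\|+\delta^N$ on them. Products of moderate operators are moderate, and $\Pi$ is moderate by Theorem \ref{conc}. The number of products and commutators formed below is bounded in terms of $n$, so $\gamma$ remains under control.

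\emph{Step 1: the vector fields.} Let $\mu_j=\min(1,\rho/\tau_j)$. Let $X$ denote any of the $2n$ fields $\mu_j\,\partial/\partial(\mathrm{Re}\,x_j)$ and $\mu_j\,\partial/\partial(\mathrm{Im}\,x_j)$. Fix a smooth $(1,0)$ field $W$ with $Wr=1$ near $bD$. Fix also a cutoff function $\chi$ of $x$ that is supported in $U_{3/4}$ and equals $1$ on $U_{1/2}$. The real field $\chi\,(X-(Xr)\mathrm{Re}\,W)$ is tangent to $bD$. Adding half its divergence, we obtain an operator $Y$, acting on Euclidean coefficients, which is skew-symmetric on $C^\infty(\overline D)$.

Call a smooth function on $\overline D$ \emph{regular} if each of its derivatives is bounded by some power of $1/\delta$, and if on $U_{1/2}\cap\overline D$ the function and all its $x$-derivatives are $O(B^\gamma)$. By Lemma \ref{tri}, Proposition \ref{adapt} a) and the Cauchy estimates, the following are regular after multiplication by $\chi$: the Euclidean coefficients of $X$, their first Euclidean derivatives, and $\delta^{-1}Xr$. Moreover, regularity is preserved by $\delta\partial_i$, where the $\partial_i$ are the Euclidean partial derivatives. Hence it is preserved by $Y$.

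Let $\mathcal B$ be the class of operators $E=a_0+\delta\sum a_i\partial_i$ with regular matrix coefficients. Let $\mathcal B_{tan}$ be the subclass for which $\sum a_i\partial_ir=0$ on $bD$. By the preceding paragraph, both classes are stable under commutation with $Y$, and $\mathcal B_{tan}$ is stable under adjoints. Let $g$ satisfy i) and iii). By interpolation, cutting $g$ off outside $U_{1/4}$ changes it by $O(\delta^N)$ in each Sobolev norm. Also
\[
\delta\|g\|_1\lesssim B\|g\|+B^{1-N}\delta^N\|g\|_N .
\]
It follows that every $E\in\mathcal B$ preserves i) and iii), and that $\|Eg\|\lesssim B^\gamma\|g\|+\delta^N$. If $E\in\mathcal B_{tan}$, then $(Eg,u)=(g,E^*u)$ without boundary terms, so that $E$ preserves ii) as well, by Proposition \ref{adapt} b). Thus the operators in $\mathcal B_{tan}$ are moderate. Since $\delta Y\in\mathcal B_{tan}$, the operator $Y$ preserves concentrated families.

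\emph{Step 2: commutators with $\Pi$.} The field $X$ is the real part of a holomorphic field, so its Lie derivative commutes with $\db$. Let $\mathrm{i}$ denote contraction with $(Xr)\overline W$. Then
\[
Z=\mathrm{Lie}_X-(\db\,\mathrm{i}+\mathrm{i}\,\db)
\]
commutes with $\db$ on $U_1$. It equals $X-(Xr)\overline W$ plus an operator of order zero, whose entries are first derivatives of the coefficients of $X$ and $(Xr)\overline W$. The operator
\[
(b,a)\longmapsto(\chi Zb,\ \chi Za+\rho\,\db\chi\wedge Zb)
\]
maps smooth elements of $\HH$ into $\HH$, and it has the form $Y+E$ with $E\in\mathcal B_{tan}$. So $(1-\Pi)Y\Pi=-(1-\Pi)E\Pi$ on smooth forms. Combining this identity with its adjoint, we get
\[
[Y,\Pi]=-(1-\Pi)E\,\Pi-\Pi E^*(1-\Pi).
\]
By induction, the iterated commutators of $\Pi$ with the operators $Y$ are moderate. The same is then true for $R$.

\emph{Step 3: $YR$ is moderate.} Let $g$ be concentrated and $f=Rg$. By (\ref{KMH}), $\rho\|\overline\nabla f\|\le\|\rho\DD Rg\|\le\|g\|$. Let $X,X'$ be the two fields that belong to $x_j$, and let $Y,Y'$ be the corresponding operators. Then $X+iX'=2\mu_j\,\partial/\partial\overline{x_j}$ is a $(0,1)$ field whose Euclidean coefficients are $O(\rho)$. The operator $Y+iY'-\chi(X+iX')$ belongs to $\mathcal B$. So does $[Y,Y']$, because $[X,X']=0$. Hence
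\[
\|Yf\|^2+\|Y'f\|^2\le\|(Y+iY')f\|^2+|([Y,Y']f,f)|\lesssim(B^\gamma\|g\|+\delta^N)^2 .
\]

\emph{Step 4: conclusion.} By Steps 2 and 3, a product $Y_1\cdots Y_kR$ is a sum of terms, each consisting of a moderate operator with at most $k-1$ factors $Y$ on its right. By induction, $Y_1\cdots Y_kR^{n+1}$ is moderate for $k\le n+1$. Since $\chi X-Y\in\mathcal B$, it follows that
\[
\|X_1\cdots X_kR^{n+1}g\|_{L^2(D\cap U_{1/2})}\lesssim B^\gamma\|g\|+\delta^N,\qquad k\le n+1,
\]
for concentrated $g$. For $z\in supp\,\phi_0$ and small $c$, the polydisc $\{|x_j-x_j(z)|<c\mu_j\delta/t\}$ lies in $D\cap U_{1/2}$. Its volume is comparable to $(\delta/t)^{2n}V_\rho$. The Sobolev inequality on this polydisc gives
\[
|R^{n+1}g(z)|\lesssim B^\gamma V_\rho^{-1/2}(\|g\|+\delta^N).
\]
Take $g=R^{n+1}\phi$, and use $\|g\|^2=(R^{n+1}g,\phi)$ and $\|\phi\|_{L^1}\lesssim1$. $\blacksquare$

\begin{proposition}\label{L1}
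For every test form and $1\le q\le n-1$,
\[
\|GJ_q\phi\|_{L^1}+\|J_qG\phi\|_{L^1}\lesssim B^\gamma\delta^{\eps_q},\qquad\|N_qJ_q\phi\|_{L^1}\lesssim B^\gamma\delta^{2\eps_q}.
\]
\end{proposition}

\emph{Proof.} We use (\ref{res}), with $j=1$ for the first two forms and $j=2$ for the third. Take $k\ge n+3$ so large that the last term is $O(\delta^2)$. The integrand is $\rho^{j-1}g_\rho$, where $g_\rho$ is obtained from $R^{n+1}\phi$ by applying one factor $R^2J_q$ and some of the contractions $R$ and $\rho\DD R$. By Theorem \ref{diag} and (\ref{g1}),
\[
\|g_\rho\|\lesssim B^\gamma V_\rho^{-1/2}\min(1,\ell^{\eps_q}/\rho)^4 .
\]
By Theorem \ref{conc} and the weighted estimate in Lemma \ref{Sob}, the $L^2$ norm of $g_\rho$ outside the set in (\ref{vol}) is $O(\delta^N)$. So $\|g_\rho\|_{L^1}\lesssim B^\gamma\min(1,\ell^{\eps_q}/\rho)^4$, and the integral contributes $O(B^\gamma\ell^{j\eps_q})$.

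The first term of (\ref{res}) has $L^2$ norm $O(\ell^j\delta^{-n})$. By Lemma \ref{Sob}, its $L^2$ norm outside the ball of radius $B\ell$ about $z_0$ is $O(\delta^N)$. It therefore contributes $O(B^\gamma\delta^j)$. $\blacksquare$

\section{Proof of the Main Theorem}

Let $\gamma$ be an exponent for which Propositions \ref{can} and \ref{L1} hold, and put
\[
\Gamma=\max\big(\gamma+1,\ (n+1)/\theta_0\big)\sqrt{(2n+1)/c_0}\,.
\]
If no $\theta$ satisfies (\ref{theta}), then $\Gamma\sqrt\kappa\ge n+1$. In that case 1) and 3) are vacuous, and 2) follows from the Sobolev regularity of $P$ and the Sobolev embedding theorem. Otherwise we choose $\theta$ close enough to $\sqrt{(2n+1)\kappa/c_0}$ that $\alpha\le\eps_q-\gamma\theta$ in 1) and 3), and $s'\le s-(\gamma+1)\theta$ in 2). We then fix $M$ large.

Let $f$ be bounded. Let $u$ be the canonical solution in case 1), and one of the forms $J_qGf$ and $GJ_qf$ in case 3). By Propositions \ref{can} and \ref{L1},
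\[
|(u,\phi)|\lesssim\delta^\alpha|f|_0
\]
for all test forms. In $D$, the coefficients of $\Delta u$ are constant linear combinations of first derivatives of the coefficients of $f$. Extending $f$ by zero and taking Newtonian potentials, we write $u=u_0+h$, with $|u_0|_1\lesssim|f|_0$ and $h$ harmonic. Since $M\ge2$, we have $|(u_0,\phi)|\lesssim\delta|f|_0$. The mean value property now gives
\[
|\nabla^Mh(z_0)|\lesssim d(z_0)^{\alpha-M}|f|_0
\]
for $z_0$ near $bD$. On compact subsets, all derivatives of $h$ are controlled by $\|h\|\lesssim|f|_0$. The Hardy-Littlewood lemma yields $|u|_\alpha\lesssim|f|_0$. The same argument, with $2\alpha$ in place of $\alpha$, applies to $N_qf$. On $(0,q)$ forms $G=(\db+\db^*)N_q$, and a $(0,q)$ form $f\in dom(\DD)$ equals $J_qG(\db f+\db^*f)$. This proves 1) and 3).

For 2), let $|u|_s\le1$ and put $\eta=B^{1/(1+s)}\delta$. Write $u=u'+u''$, where $|u'|_0\lesssim\eta^s\le B\delta^s$ and $\|u''\|_M\lesssim\eta^{-M}$. By Proposition \ref{can}, $|(Pu',\phi)|\lesssim B^{\gamma+1}\delta^s$. For large $M$,
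\[
|(Pu'',\phi)|\lesssim\delta^{M-n}\|u''\|_M\lesssim\delta^s .
\]
Hence $|\nabla^MPu(z_0)|\lesssim d(z_0)^{s'-M}$, and 2) follows in the same way. $\blacksquare$

\medskip
\textbf{Remark 1.} The exponents in 3) cannot exceed the subelliptic ones. Suppose that $N_q$ maps $L^\infty$ to $\Lambda_{2\alpha}$, and let $\alpha'<\alpha$. Since $N_q$ maps $\Lambda_S$ to $\Lambda_{S-n-1}$ for all large $S$, interpolation shows that it maps $\Lambda_s$ to $\Lambda_{s+2\alpha'}$ for all $s>0$. A fixed power of $N_q$ maps $L^2$ to $\Lambda_1$. So $N_q^k$ maps $L^2$ to $H^{2k\alpha'-C}$, with $C$ independent of $k$. Interpolating with the identity, we see that $N_q^{1/2}$ maps $L^2$ to $H^{\alpha'-C/(2k)}$. Thus (\ref{sub}) holds for every order below $\alpha$. Consequently, \emph{if $(C_\kappa)$ and $(E_\kappa)$ hold for all $\kappa>0$, the supremum of the H\"older gains of $N_q$ equals the supremum of its Sobolev gains.}

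\medskip
\textbf{Remark 2.} The hypotheses can be checked on the classical examples as follows. Suppose that each $z\in D$ near $bD$ is the center of a polydisc in $D$, with respect to holomorphic coordinates that are uniformly bounded in $C^2$ together with their inverses. Suppose also that for each $z$ some plurisubharmonic function on $D$, of modulus at most $1$, has a Hessian that dominates a fixed multiple of the flat metric in which this polydisc has unit radii. Such data are constructed in [5] for $\C^2$, in [23] for convex domains, and in [7] and the references there for the other classes mentioned in the introduction.

Rescale the polydisc to unit size. As in [5], H\"ormander's theorem shows that the Bergman kernel and metric are then bounded above and below on the polydisc of half the size. The Cauchy estimates bound their derivatives. This gives $(C_0)$, and the min-max principle gives $(E_0)$.

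\bigskip
\textbf{References}\medskip

[1] Basu, S., Pollack, R., and Roy, M.-F.: \textit{Algorithms in Real Algebraic Geometry.} 2nd ed., Springer, 2006.

[2] Berndtsson, B., and Charpentier, Ph.: A Sobolev mapping property of the Bergman kernel. \textit{Math. Z.} \textbf{235} (2000), 1-10.

[3] Boas, H. P., and Straube, E. J.: Sobolev estimates for the $\db$-Neumann operator on domains in $\C^n$ admitting a defining function that is plurisubharmonic on the boundary. \textit{Math. Z.} \textbf{206} (1991), 81-88.

[4] Catlin, D.: Subelliptic estimates for the $\db$-Neumann problem on pseudoconvex domains. \textit{Ann. Math.} \textbf{126} (1987), 131-191.

[5] Catlin, D.: Estimates of invariant metrics on pseudoconvex domains of dimension two. \textit{Math. Z.} \textbf{200} (1989), 429-466.

[6] Chang, D.-C., Nagel, A., and Stein, E. M.: Estimates for the $\db$-Neumann problem in pseudoconvex domains of finite type in $\C^2$. \textit{Acta Math.} \textbf{169} (1992), 153-228.

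[7] Charpentier, Ph., and Dupain, Y.: Extremal bases, geometrically separated domains and applications. \textit{Algebra i Analiz} \textbf{26} (2014), no. 1, 196-269.

[8] Cumenge, A.: Sharp estimates for $\db$ on convex domains of finite type. \textit{Ark. Mat.} \textbf{39} (2001), 1-25.

[9] D'Angelo, J. P.: Real hypersurfaces, orders of contact, and applications. \textit{Ann. Math.} \textbf{115} (1982), 615-637.

[10] Diederich, K., and Fischer, B.: H\"older estimates on lineally convex domains of finite type. \textit{Michigan Math. J.} \textbf{54} (2006), 341-352.

[11] Diederich, K., Fischer, B., and Fornaess, J. E.: H\"older estimates on convex domains of finite type. \textit{Math. Z.} \textbf{232} (1999), 43-61.

[12] Diederich, K., and Fornaess, J. E.: Pseudoconvex domains: bounded strictly plurisubharmonic exhaustion functions. \textit{Invent. Math.} \textbf{39} (1977), 129-141.

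[13] Diederich, K., and Fornaess, J. E.: Pseudoconvex domains with real-analytic boundary. \textit{Ann. Math.} \textbf{107} (1978), 371-384.

[14] Du, Y.-H.: Failure of bounded $\db$-solvability on pseudoconvex domains of finite type. \textit{arXiv:2611.03127} (2026).

[15] Fefferman, C. L., and Kohn, J. J.: H\"older estimates on domains of complex dimension two and on three dimensional CR manifolds. \textit{Adv. Math.} \textbf{69} (1988), 223-303.

[16] Fefferman, C. L., Kohn, J. J., and Machedon, M.: H\"older estimates on CR manifolds with a diagonalizable Levi form. \textit{Adv. Math.} \textbf{84} (1990), 1-90.

[17] Gromov, M.: Pseudo holomorphic curves in symplectic manifolds. \textit{Invent. Math.} \textbf{82} (1985), 307-347.

[18] Khanh, T. V., and Zampieri, G.: Necessary geometric and analytic conditions for general estimates in the $\db$-Neumann problem. \textit{Invent. Math.} \textbf{188} (2012), 729-750.

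[19] Kim, K.-T., and Zhang, L.: On the uniform squeezing property of bounded convex domains in $\C^n$. \textit{Pacific J. Math.} \textbf{282} (2016), 341-358.

[20] Koenig, K. D.: On maximal Sobolev and H\"older estimates for the tangential Cauchy-Riemann operator and boundary Laplacian. \textit{Amer. J. Math.} \textbf{124} (2002), 129-197.

[21] Lieb, I., and Range, R. M.: Integral representations and estimates in the theory of the $\db$-Neumann problem. \textit{Ann. Math.} \textbf{123} (1986), 265-301.

[22] McNeal, J. D.: Lower bounds on the Bergman metric near a point of finite type. \textit{Ann. Math.} \textbf{136} (1992), 339-360.

[23] McNeal, J. D.: Estimates on the Bergman kernels of convex domains. \textit{Adv. Math.} \textbf{109} (1994), 108-139.

[24] Ohsawa, T., and Takegoshi, K.: On the extension of $L^2$ holomorphic functions. \textit{Math. Z.} \textbf{195} (1987), 197-204.

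[25] Range, R. M.: A pointwise a-priori estimate for the $\db$-Neumann problem on weakly pseudoconvex domains. \textit{arXiv:1106.3132}.

[26] Straube, E. J.: \textit{Lectures on the $L^2$-Sobolev Theory of the $\db$-Neumann Problem.} European Math. Soc., 2010.

[27] Yao, L.: Sobolev and H\"older estimates for homotopy operators of the $\db$-equation on convex domains of finite multitype. \textit{J. Math. Anal. Appl.} \textbf{538} (2024), 128238.

[28] Yeung, S.-K.: Geometry of domains with the uniform squeezing property. \textit{Adv. Math.} \textbf{221} (2009), 547-569.

[29] Zimmer, A.: Compactness of the $\db$-Neumann problem on domains with bounded intrinsic geometry. \textit{J. Funct. Anal.} \textbf{281} (2021), 108992.

\end{document}
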